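\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\title{Existence of multi-solitons of arbitrary amplitude\\ for Fermi--Pasta--Ulam and granular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Fermi--Pasta--Ulam chain with a general $C^2$ potential. Outside the integrable case, \emph{multi-solitons} were known only for small waves travelling near the speed of sound. We construct them from any finite family of supersonic solitary waves with distinct speeds, whatever their amplitudes, directions and stability. Breathers or a radiation may be included. For the granular chain with Hertz contacts, the convergence is doubly exponential. We also construct solutions of finite energy that contain infinitely many solitary waves. Finally we prove a rigidity result: the exponentially convergent multi-soliton is unique exactly when each of its waves is spectrally stable.
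\end{abstract}

\section{Introduction}

\subsection{Setting}

This paper deals with the \emph{Fermi--Pasta--Ulam chain}
\[
\ddot y_n=V'(y_{n+1}-y_n)-V'(y_n-y_{n-1}),\qquad n\in\Z .
\]
With $f:=V'$, the strains $r_n=y_{n+1}-y_n$ and the velocities $v_n=\dot y_n$ satisfy
\begin{equation}\label{fpu}
\dot r_n=v_{n+1}-v_n,\qquad \dot v_n=f(r_n)-f(r_{n-1}).
\end{equation}
Our only standing assumption is
\begin{equation}\label{hyp}
V\in C^2(\R),\qquad V(0)=V'(0)=0,\qquad V''(0)=c_s^2\ge0,
\end{equation}
where $c_s\ge0$ is the speed of sound. The model goes back to \cite{FPU}, and the notion of soliton arose from the attempt to explain its dynamics \cite{ZK}. For Toda's exponential potential the chain is integrable and has explicit $N$-soliton solutions \cite{Toda}. Another important case is the \emph{granular chain}, given by the Hertz potential
\begin{equation}\label{hertz}
V(r)=\frac{r_+^{p+1}}{p+1},\qquad p>1 .
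\end{equation}
For $p=3/2$ it describes a row of elastic beads, $r_n$ being the overlap of two neighbours. Here $c_s=0$, and signals travel as strongly nonlinear pulses, discovered by Nesterenko \cite{Nes}.

We ask whether given solitary waves can occur together, that is, whether some solution of \eqref{fpu} approaches their sum as $t\to+\infty$.

\begin{rem}[Scaling of the granular chain]\label{rem:scaling}
For \eqref{hertz}, if $(R,W)(n-t)$ solves \eqref{fpu}, then so does
\[
Q_{c,n}(t):=|c|^{\frac2{p-1}}\,(R,cW)(n-ct)
\]
for every $c\neq0$. All these waves have the same width, so that this chain has no long-wave, small-amplitude regime.
\end{rem}

\subsection{The Fermi--Pasta--Ulam chain}

We work with $u=(r,v)$ in $\ell^2:=\ell^2(\Z,\R^2)$, whose norm is denoted by $\|\cdot\|$. System \eqref{fpu} reads
\[
\dot u=F(u):=J(f(r),v),\qquad J(a,b)_n:=(b_{n+1}-b_n,\;a_n-a_{n-1}).
\]
The operator $J$ is skew-symmetric and injective, and $\|J\|\le2$. The map $F$ is $C^1$ on $\ell^2$ and Lipschitz on bounded sets. Hence the Cauchy problem is locally well posed, and the energy
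\[
H(u):=\sum_n\Big(\frac12v_n^2+V(r_n)\Big)
\]
is conserved. If $V\ge0$, then $\|v\|$ is bounded and $\|r\|$ grows at most linearly, so all solutions are global.

A \emph{solitary wave} of speed $c$ is a solution of the form $(R,W)(n-ct)$ whose profile $(R,W)$ is continuous and tends to $0$ at $\pm\infty$. It is \emph{supersonic} if $|c|>c_s$. Supersonic waves of arbitrarily large amplitude exist for a wide class of superquadratic potentials \cite{FW,SW}; see \cite{Vain} for a survey. We quote two results, which serve only to provide examples.

\begin{theorem}[\cite{FW,MacKay,SK} for (i), \cite{FP1} for (ii)]\label{th:known}
\leavevmode
\begin{enumerate}
\item[(i)] The granular chain has a nonzero solitary wave of speed $1$.
\item[(ii)] Let $V\in C^4$, $c_s>0$ and $V'''(0)\ne0$. For every $c>c_s$ close enough to $c_s$ there is a nonzero solitary wave of speed $c$, and $\|R\|_{H^1}^2=O((c-c_s)^{3/2})$.
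\end{enumerate}
\end{theorem}

The decay of the tails is essential for us. The doubly exponential rate below is due to English and Pego \cite{EP}. A short proof is recalled in Appendix~\ref{app}.

\begin{lem}\label{lem:tails}
The profile of a supersonic solitary wave decays exponentially. For the granular chain, $|R(x)|+|W(x)|\le C\exp(-\beta p^{|x|})$ for some $\beta>0$.
\end{lem}

Our method applies to a larger class of solutions. Let $\Theta$ be the shift, $(\Theta w)_n=w_{n+1}$. A solution $Q$ is a \emph{localized wave} if there are $\tau>0$, $q\in\Z$ and $C,\nu>0$ such that
\[
\Theta^qQ(t+\tau)=Q(t),\qquad |Q_n(t)|\le Ce^{-\nu|n-ct|},\qquad c:=q/\tau .
\]
We call $c$ its speed. Supersonic solitary waves are localized waves, with $\tau=1/|c|$ and $q=\pm1$. So are exponentially localized breathers \cite{James}, with $q=0$.

Let $S(t,s)$ be the propagator of \eqref{fpu} linearized at $Q$. The \emph{multipliers} of $Q$ are the points of the spectrum of
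\[
\cM:=\Theta^qS(\tau,0),
\]
and $Q$ is \emph{spectrally stable} if they all lie on the unit circle. Outside the Toda case, stability has been proved only in limiting regimes, namely near the speed of sound \cite{FP24} and at high energy for some singular potentials \cite{HM}. Unstable solitary waves have been observed numerically \cite{CKVX}.

Lastly, a \emph{radiation} is a solution $z$ on $[0,\infty)$ such that $z(0)$ decays exponentially in $n$ and $\|z(t)\|_{\ell^\infty}\to0$ as $t\to\infty$. Nonzero examples are found in \cite{MP}.

\subsection{Main results}

\subsubsection{Existence of multi-solitons}

The soliton resolution conjecture predicts that a solution splits, for large times, into localized waves and a dispersive part. The converse question is which asymptotic states actually occur. For generalized Korteweg--de Vries and Schr\"odinger equations, multi-solitons have been built by energy methods \cite{Martel,MM}. These rely on the fact that a soliton is a critical point of a combination of conserved quantities, among them the one generated by space translations. A lattice has no such symmetry, and these methods do not apply to \eqref{fpu}.

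To our knowledge, there are two results for non-integrable chains. Hoffman and Wayne \cite{HW} constructed counter-propagating two-solitons, and Mizumachi \cite{Miz} constructed co-propagating $N$-solitons. Both treat only the small near-sonic waves of Theorem~\ref{th:known}(ii), and both use their stability. We remove all these restrictions.

\begin{theorem}[Existence of multi-solitons]\label{th:main}
Assume \eqref{hyp}. Let $Q^1,\dots,Q^N$ be localized waves, for instance supersonic solitary waves, with pairwise distinct speeds $c_1,\dots,c_N$. Let $z$ be a radiation. If $z\ne0$, assume that $|c_j|>c_s$ for all $j$. Set
\[
U:=z+\sum_{j=1}^NQ^j .
\]
Then there exist $T,\delta>0$ and a solution $u\in C^1([T,\infty),\ell^2)$ of \eqref{fpu} such that
\[
\|u(t)-U(t)\|\le e^{-\delta t}\qquad\forall t\ge T .
\]
\end{theorem}

The positions of the waves are prescribed and the speeds may have either sign. No convexity of $V$ and no spectral information is required. Only the values of $V$ near the strains of $z$ and of the $Q^j$ matter, so singular potentials such as Lennard-Jones are covered as well.

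\subsubsection{The granular chain}

For \eqref{hertz} the convergence is much faster. Moreover, the slow part of the solution is allowed to have completely unknown dynamics. It can for instance be the motion produced by striking one bead.

\begin{theorem}[Granular multi-solitons]\label{th:hertz}
Let $V$ be given by \eqref{hertz}. Let $z$ be any solution with finitely supported initial datum, possibly $z=0$, and set
\[
\sigma:=C_p\,H(z)^{\frac{p-1}{2(p+1)}},
\]
where $C_p$ depends only on $p$. Let $Q^1,\dots,Q^N$ be solitary waves with pairwise distinct speeds satisfying $|c_j|>\sigma$. Then there is a unique global solution $u$ such that, for some $C,\gamma>0$,
\[
\Big\|u(t)-z(t)-\sum_{j=1}^NQ^j(t)\Big\|\le C\exp(-e^{\gamma t})\qquad\forall t\ge0 .
\]
\end{theorem}

\subsubsection{Infinite trains}

The number of waves can also be infinite. For the Schr\"odinger equation, infinite trains with large relative speeds were constructed in \cite{LLT}. In our setting the relative speeds tend to zero.

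\begin{theorem}[Infinite trains]\label{th:infinite}
\leavevmode
\begin{enumerate}
\item[(i)] Assume \eqref{hyp}. Let $(Q^j)_{j\ge1}$ be localized waves with speeds $c_1>c_2>\cdots$, such that
\[
A:=\sum_j\sup_t\|Q^j(t)\|^2<\infty .
\]
For every $A'>A$ there exist integers $x_j$ and a solution $u$ on $[0,\infty)$ with $\sup_t\|u(t)\|^2\le A'$ and
\[
\lim_{t\to\infty}\Big\|u(t)-\sum_{j\ge1}\Theta^{x_j}Q^j(t)\Big\|=0 .
\]
The series converges in $\ell^2$, uniformly in $t\ge0$.
\item[(ii)] For the granular chain, let $Q_c$ be as in Remark~\ref{rem:scaling}. There exist distinct speeds $c_j\to0$, with arbitrarily prescribed signs, and a solution $u$ such that for every $b>0$
\[
\Big\|u(t)-\sum_{j\ge1}Q_{c_j}(t)\Big\|=O(e^{-bt})\quad(t\to+\infty),\qquad \sum_ne^{b|n|}|u_n(0)|^2<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{rem}
When the waves are nonzero, such a solution is not a finite sum of localized waves plus a term that tends to $0$ in $\ell^\infty$. Indeed, some $c_j$ differs from the finitely many speeds involved, and $u$ does not vanish asymptotically near $n=c_jt$. So the soliton resolution conjecture is false in $\ell^2$ if it is stated with finitely many solitons.

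Under the assumptions of Theorem~\ref{th:known}(ii), this happens at arbitrarily small energy: part (i) applies as soon as $\sum(c_j-c_s)^{3/2}$ is small enough. For the granular chain it happens for data decaying faster than any exponential.
\end{rem}

\subsubsection{Rigidity}

We will see that the multipliers off the unit circle are isolated eigenvalues of finite multiplicity. In the setting of Theorem~\ref{th:main}, let $\tau_j$ be the period of $Q^j$ and define the countable set
\[
\cD:=\Big\{-\frac{\ln|\mu|}{\tau_j}\ :\ 1\le j\le N,\ \mu\text{ a multiplier of }Q^j,\ |\mu|<1\Big\}.
\]
Let $m(\delta)$ be the number of multipliers of $Q^j$ with $|\mu|<e^{-\delta\tau_j}$, counted with algebraic multiplicity and summed over $j$.

\begin{theorem}[Classification]\label{th:class}
Let $u$ be given by Theorem~\ref{th:main} and let $\delta>0$, $\delta\notin\cD$. There exist $\eta,T_0>0$ such that, for each $T\ge T_0$, the solutions $\tilde u$ on $[T,\infty)$ with
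\[
\sup_{t\ge T}e^{\delta t}\|\tilde u(t)-u(t)\|<\eta
\]
form a set which, for this norm, is bi-Lipschitz equivalent to an open neighbourhood of $0$ in $\R^{m(\delta)}$.

Moreover, $u$ is the only solution converging exponentially to $U$ if and only if all the $Q^j$ are spectrally stable.
\end{theorem}

\begin{rem}
Theorem~\ref{th:class} says nothing about solutions that converge more slowly than every exponential. We do not address the stability of the multi-solitons, nor the case of equal speeds.
\end{rem}

\subsection{Scheme of the proof and outline}

Our starting point is an idea of Ferriere \cite{Fer} for the logarithmic Schr\"odinger equation. There, the $L^2$ distance between an exact and an approximate solution obeys a Gronwall inequality with a fixed rate, whereas the interaction of Gaussian solitons decays faster than any exponential. Integrating backward from infinity yields multi-solitons and their rigidity, with no use of coercivity. The idea of beating an instability by a fast decaying interaction had appeared in \cite{CLC} under a high-speed assumption, and the argument of \cite{Fer} has since been adapted in \cite{Tho,Ben}.

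On a lattice the Gronwall inequality is immediate, and in the granular chain the tails are doubly exponential. In Section~\ref{sec:rough} we deduce Theorem~\ref{th:hertz} from these two facts.

When $c_s>0$, the interaction decays only exponentially, at a rate that may be far below the Gronwall rate. In Section~\ref{sec:small} we show that backward integration still works at every rate outside a countable set. Around one wave, only finitely many Floquet modes must be integrated forward instead. The resulting solution operators are then patched together with slowly varying cut-offs. This proves Theorem~\ref{th:main}.

Several tools used there come from elsewhere. Floquet theory modulo shifts was developed for \eqref{fpu} in \cite{FP24}. Patching right inverses, with a weight chosen off a discrete set, is classical in geometric gluing problems \cite{Don}. For Klein--Gordon equations, multi-solitons made of unstable waves were treated in \cite{CM}, and exponential dichotomies were used in \cite{CJ}. Families of multi-solitons generated by unstable modes were found in \cite{Combet}.

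Infinite trains are built in Section~\ref{sec:infinite}, and Section~\ref{sec:rigid} contains the rigidity results. Appendix~\ref{app} collects the localization estimates.

\subsection*{Notation}

Constants $C$ may change from line to line and never depend on time. We write $\|\cdot\|_\infty$ for the $\ell^\infty$ norm and $e^{a|n|}w$ for the sequence $(e^{a|n|}w_n)_n$. The \emph{residual} of a $C^1$ curve $U$ in $\ell^2$ is
\[
\cE_U:=\dot U-F(U).
\]

\section{Uniform $\ell^2$-estimates}\label{sec:rough}

\subsection{Approximate solutions and convergence toward a multi-soliton}

Theorem~\ref{th:hertz} rests on the following proposition, together with a bound on the residual of a sum of solutions.

\begin{prop}[Uniform estimates]\label{prop:rough}
Let $V$ be given by \eqref{hertz}, and let $U\in C^1([0,\infty),\ell^2)$ satisfy $\sup_tH(U(t))<\infty$. There is $K>0$, depending only on $p$ and on this supremum, with the following property. If $\int_0^\infty e^{Ks}\|\cE_U(s)\|\,ds<\infty$, then there is a global solution $u$ such that, for all $a,t\ge0$,
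\[
\big\|e^{a|n|}(u-U)(t)\big\|\le\int_t^\infty e^{Ke^a(s-t)}\big\|e^{a|n|}\cE_U(s)\big\|\,ds .
\]
\end{prop}

\begin{lem}[Interaction]\label{lem:inter}
Let $Z^k=(r^k,v^k)$ be solutions. Assume that they are finitely many, or that $\sum_k\sup_t\|Z^k(t)\|<\infty$. Set $U=\sum_kZ^k$. If $f$ is $L$-Lipschitz on an interval containing $0$ and the strains of $U$ and of the $Z^k$, then $\cE_U=J(g,0)$ with
\[
|g_n|\le2L\sum_{i<k}\min(|r_n^i|,|r_n^k|).
\]
\end{lem}

\begin{proof}
We have $g=\sum_kf(r^k)-f(\sum_kr^k)$. Given $n$, choose $j$ such that $|r_n^j|$ is maximal. Then
\[
|g_n|\le\Big|f(r^j_n)-f\Big(\sum_kr_n^k\Big)\Big|+\sum_{k\ne j}|f(r^k_n)|\le2L\sum_{k\ne j}|r_n^k|,
\]
and $|r_n^k|=\min(|r_n^j|,|r_n^k|)$.
\end{proof}

To each component $Z$ of our sums we attach a compact interval $I$ of speeds. It is $\{c\}$ for a wave of speed $c$, it is $[-c_s,c_s]$ for a radiation, and it is $[-\sigma,\sigma]$ for the solution $z$ of Theorem~\ref{th:hertz}. The next lemma is proved in Appendix~\ref{app}.

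\begin{lem}[Localization]\label{lem:loc}
Fix $\eps>0$. As $t\to\infty$, the norm of $Z(t)$ in $\ell^2(\{n:\dist(n/t,I)\ge\eps\})$ is
\begin{enumerate}
\item[(i)] $O(e^{-\nu t})$ for some $\nu>0$, if $Z$ is a localized wave or a radiation;
\item[(ii)] $O(\exp(-e^{\gamma t}))$ for some $\gamma>0$, if $V$ is given by \eqref{hertz} and $Z$ is a solitary wave with $c\neq0$ or has a finitely supported initial datum.
\end{enumerate}
\end{lem}

If two components have disjoint intervals, then for $\eps$ small every $n/t$ is at distance at least $\eps$ from one of them. Lemmas~\ref{lem:inter} and~\ref{lem:loc} therefore give, for $t\geq0$,
\begin{align}
\|\cE_U(t)\|&\le Ce^{-\nu t}&&\text{in the setting of Theorem~\ref{th:main}},\label{res1}\\
\|\cE_U(t)\|&\le C\exp(-e^{\gamma t})&&\text{in the setting of Theorem~\ref{th:hertz}},\label{res2}
\end{align}
where $U=z+\sum_jQ^j$. For \eqref{res2} we have used that the strains are bounded above, by conservation of energy, and that $r_+^p$ is Lipschitz on every half-line $(-\infty,\rho]$.

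\begin{proof}[Proof of Theorem~\ref{th:hertz}, existence]
The quantities $\|v\|$ and $\|r_+\|_{\ell^{p+1}}$ are subadditive, so $H(U(t))$ is bounded. By \eqref{res2}, Proposition~\ref{prop:rough} applies. For $s\ge t\ge0$ we have $e^{\gamma s}\ge e^{\gamma t}+e^{\gamma(s-t)}-1$. Taking $a=0$, we get
\[
\|u(t)-U(t)\|\le C\exp(-e^{\gamma t})\int_0^\infty e^{Ks}\exp(1-e^{\gamma s})\,ds ,
\]
and the integral is finite. Uniqueness is proved in Section~\ref{sec:rigid}.
\end{proof}

\subsection{Proof of the uniform estimates}

The following lemma holds for any potential. It plays the role of the $L^2$ estimate of \cite{Fer}.

\begin{lem}\label{lem:gronwall}
Let $u$ be a solution and $U$ a $C^1$ curve on $[t_1,t_2]$. Assume that their strains lie in an interval where $f$ is $L$-Lipschitz, with $L\ge1$, and set $K=2L$. Let $a\ge0$ and let $\omega$ be a bounded positive sequence with $e^{-a}\le\omega_{n+1}/\omega_n\le e^a$. Then $w=u-U$ satisfies
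\[
\|\omega w(t_1)\|\le e^{Ke^a(t_2-t_1)}\|\omega w(t_2)\|+\int_{t_1}^{t_2}e^{Ke^a(s-t_1)}\|\omega\cE_U(s)\|\,ds .
\]
\end{lem}

\begin{proof}
We have $\dot w=F(u)-F(U)-\cE_U$, and $\|\omega Jg\|\le2e^a\|\omega g\|$ for all $g$. Hence $\|\omega\dot w\|\le Ke^a\|\omega w\|+\|\omega\cE_U\|$. We conclude by Gronwall's lemma, starting from $t_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Let $H_*=\sup_tH(U(t))$. For an integer $k\ge1$, let $u^k$ be the global solution with $u^k(k)=U(k)$. Its energy is at most $H_*$. So the strains of $U$ and of all the $u^k$ stay below $\rho=((p+1)H_*)^{1/(p+1)}$, and Lemma~\ref{lem:gronwall} applies with $L=\max(1,p\rho^{p-1})$. It gives
\begin{equation}\label{unif}
\|\omega(u^k-U)(t)\|\le\int_t^ke^{Ke^a(s-t)}\|\omega\cE_U(s)\|\,ds,\qquad0\le t\le k .
\end{equation}
Let $0\le t\le k\le l$. We apply the lemma to $u^l$ and $u^k$, and then \eqref{unif} with $\omega=1$, $a=0$:
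\[
\|u^l(t)-u^k(t)\|\le e^{K(k-t)}\|u^l(k)-U(k)\|\le\int_k^\infty e^{Ks}\|\cE_U(s)\|\,ds .
\]
Thus $u^k$ converges, locally uniformly in $t\ge0$, to a solution $u$, which is global because $V\ge0$. In \eqref{unif} we take $\omega_n=e^{a\min(|n|,M)}$, and we let $k\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Estimates at small decay rates}\label{sec:small}

We now assume only \eqref{hyp}. The rate $\nu$ in \eqref{res1} may be smaller than $K$, so Lemma~\ref{lem:gronwall} is no longer enough.

\subsection{Solvability and the proof of Theorem \ref{th:main}}

For $\delta>0$ and $T\ge0$, let $X_{\delta,T}$ be the Banach space of continuous curves $w:[T,\infty)\to\ell^2$ such that
\[
\|w\|_{\delta,T}:=\sup_{t\ge T}e^{\delta t}\|w(t)\|<\infty .
\]
A \emph{coefficient} is a bounded continuous map $\kappa$ from some $[T_0,\infty)$ to $\ell^\infty(\Z,\R)$. We set
\[
\cL[\kappa]w:=\dot w-JD_\kappa w,\qquad D_\kappa(a,b):=(\kappa a,b).
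\]
For $U=(r,v)$ we write $\kappa_U=(f'(r_n))_n$ and $\cL_U=\cL[\kappa_U]$. This is the linearization of \eqref{fpu} at $U$.

A \emph{right inverse} of $\cL[\kappa]$ on $X_{\delta,T}$ is a bounded linear operator $\cR$ on $X_{\delta,T}$, whose values are $C^1$ curves, such that $\cL[\kappa]\cR g=g$. We say that $\delta$ is \emph{admissible} for $\kappa$ if a right inverse exists for some $T\ge T_0$.

In that case a right inverse exists for every $T\ge T_0$, with a norm bounded independently of $T$. Indeed, to pass to $T_0$ we continue $\cR g$ backward by solving the linear equation on a compact interval. To pass from $T_0$ to a larger $T$ we extend $g$ by the constant $g(T)$ on $[T_0,T]$, which does not change its norm.

\begin{prop}[Solvability]\label{prop:solv}
Let $U$ be as in Theorem~\ref{th:main}, and let $\kappa$ be a coefficient such that $\|\kappa(t)-\kappa_U(t)\|_\infty\to0$. Then every $\delta>0$ outside the countable set $\cD$ is admissible for $\kappa$.
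\end{prop}

The nonlinear problem reduces to this linear statement as follows. We denote by $B_\eta$ the open ball of $X_{\delta,T}$ with centre $0$ and radius $\eta$.

\begin{lem}\label{lem:nonlin}
Given $\rho,\Lambda>0$, there is $\eta>0$ with the following property. Let $U\in C^1([T,\infty),\ell^2)$ satisfy $\|U(t)\|_\infty\le\rho$ and $\cE_U\in X_{\delta,T}$. Let $\cR$ be a right inverse of $\cL_U$ on $X_{\delta,T}$ of norm at most $\Lambda$. Set
\[
\cN(w):=F(U+w)-F(U)-F'(U)w,\qquad\Psi(w):=w-\cR\cN(w).
\]
Then $\Psi$ is a bi-Lipschitz map from $B_\eta$ onto an open set containing $B_{\eta/2}$. For $w\in B_\eta$, the curve $U+w$ solves \eqref{fpu} if and only if $\Psi(w)+\cR\cE_U$ lies in the kernel of $\cL_U$.

In particular, if $2\Lambda\|\cE_U\|_{\delta,T}<\eta$, there is a solution $u$ with $\|u-U\|_{\delta,T}\le2\Lambda\|\cE_U\|_{\delta,T}$.
\end{lem}

\begin{proof}
Choose $\eta$ such that $|f'(x+h)-f'(x)|\le1/(4\Lambda)$ for $|x|\le\rho$ and $|h|\le\eta$. Since $\|J\|\le2$ and $\|w(t)\|_\infty\le\|w\|_{\delta,T}$, the map $\cR\cN$ is $\frac12$-Lipschitz on $B_\eta$. It vanishes at $0$. The contraction principle gives the first assertion, with $\|w\|_{\delta,T}\le2\|\Psi(w)\|_{\delta,T}$.

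The curve $U+w$ is a solution exactly when $w$ is $C^1$ and $\cL_Uw=\cN(w)-\cE_U$. This is the second assertion. For the last one, take $w=\Psi^{-1}(-\cR\cE_U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\delta\in(0,\nu)\setminus\cD$, with $\nu$ from \eqref{res1}. By Proposition~\ref{prop:solv}, $\cL_U$ has right inverses on $X_{\delta,T}$ whose norms are bounded independently of $T$. On the other hand $\|\cE_U\|_{\delta,T}\le Ce^{-(\nu-\delta)T}$. For $T$ large, Lemma~\ref{lem:nonlin} gives a solution with $\|u-U\|_{\delta,T}\le1$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:solv}.

\subsection{The linearized flow around one wave}

Let $A_0:=F'(0)$. We first claim that, for $a,t\in\R$,
\begin{equation}\label{free}
\|e^{an}e^{tA_0}w\|\le C_a(1+|t|)\,e^{2c_s|t|\sinh(|a|/2)}\,\|e^{an}w\| .
\end{equation}
Indeed, $A_0$ is a Fourier multiplier whose symbol $\hat A(\xi)$ satisfies $\hat A(\xi)^2=\lambda(\xi)^2\,\mathrm{Id}$, with $\lambda(\xi)=2ic_s\sin(\xi/2)$. Hence
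\[
e^{t\hat A}=\cosh(t\lambda)+\frac{\sinh(t\lambda)}{\lambda}\hat A .
\]
Conjugating by $e^{an}$ replaces $\xi$ by $\xi+ia$. It remains to note that $|\operatorname{Re}\lambda(\xi+ia)|\le2c_s\sinh(|a|/2)$ and $|\sinh(t\lambda)/\lambda|\le|t|e^{|t\operatorname{Re}\lambda|}$.

\begin{lem}\label{lem:floquet}
Let $Q$ be a localized wave with parameters $\tau$, $q$ and speed $c$.
\begin{enumerate}
\item[(a)] Its multipliers off the unit circle are isolated eigenvalues of $\cM$ of finite algebraic multiplicity. If $\mu$ is a multiplier with $|\mu|>1$, then so is $1/\mu$. If $Q=0$, all multipliers have modulus $1$.
\end{enumerate}
Let $\delta>0$ be such that no multiplier has modulus $e^{-\delta\tau}$. Let $\Pi$ be the spectral projection of $\cM$ for the multipliers of smaller modulus, and set $\Pi(t)=S(t,0)\Pi S(0,t)$.
\begin{enumerate}
\item[(b)] For all $T\ge0$ and $g\in X_{\delta,T}$, the problem
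\[
\cL_Qw=g,\qquad\Pi(T)w(T)=0
\]
has a unique solution $w\in X_{\delta,T}$. It satisfies $\|w\|_{\delta,T}\le\Lambda\|g\|_{\delta,T}$, with $\Lambda$ independent of $T$ and $g$.
\item[(c)] If $\phi\in\Ran\Pi$, then $S(\cdot,0)\phi\in X_{\delta,0}$. Given $\eps>0$, for all large $t$ every $w\in\Ran\Pi(t)$ satisfies
\[
\|w\|_{\ell^2(\{|n-ct|\le\eps t\})}\ge\tfrac12\|w\| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\cM_0=\Theta^qe^{\tau A_0}$. By \eqref{free}, $\|\cM_0^k\|\le C(1+|k|)$ for all $k\in\Z$. So the spectrum of $\cM_0$ lies on the unit circle, which settles the case $Q=0$. In general, Duhamel's formula gives
\[
\cM-\cM_0=\Theta^q\int_0^\tau e^{(\tau-s)A_0}\big(F'(Q(s))-A_0\big)S(s,0)\,ds .
\]
The operator $F'(Q(s))-A_0$ is $J$ composed with multiplication by a sequence that tends to $0$ as $|n|\to\infty$. It is therefore compact, and it is norm continuous in $s$. Hence $\cM-\cM_0$ is compact.

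Now $\cM-\mu$ is invertible for $\mu=0$ and for $|\mu|$ large. The analytic Fredholm theorem, applied inside and outside the unit circle, gives the first claim.

Next, $Y(t)=S(t,0)JS(t,0)^\top$ solves the linear equation $\dot Y=JD_{\kappa_Q}Y-YD_{\kappa_Q}J$ with $Y(0)=J$. The constant $J$ solves it too, so $Y=J$ and $\cM J\cM^\top=J$. If $\mu$ is a multiplier with $|\mu|>1$, then $\cM-\mu$ is Fredholm of index $0$ and not invertible. Thus $\cM^\top\phi=\mu\phi$ for some $\phi\neq0$. Then $\cM J\phi=\mu^{-1}J\phi$, and $J\phi\ne0$.

(b) The projection $\Pi$ is real and has finite rank. The periodicity of $Q$ gives $S(t+\tau,s+\tau)=\Theta^{-q}S(t,s)\Theta^q$, whence
\begin{equation}\label{period}
S(k\tau+t',0)=\Theta^{-kq}S(t',0)\cM^k,\qquad k\in\mathbb N,\quad0\le t'\le\tau .
\end{equation}
We apply the spectral radius formula to $\cM$ on $\Ran\Pi$ and to $\cM^{-1}$ on $\ker\Pi$. Since $\Theta$ is an isometry, \eqref{period} shows that for some $\theta>0$
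\begin{equation}\label{dich}
\begin{aligned}
\|S(t,s)\Pi(s)\|&\le Ce^{-(\delta+\theta)(t-s)},&&0\le s\le t,\\
\|S(t,s)(1-\Pi(s))\|&\le Ce^{(\delta-\theta)(s-t)},&&0\le t\le s .
\end{aligned}
\end{equation}
Consequently
\[
w(t)=\int_T^tS(t,s)\Pi(s)g(s)\,ds-\int_t^\infty S(t,s)(1-\Pi(s))g(s)\,ds
\]
solves the problem, with $\|w\|_{\delta,T}\le2C\theta^{-1}\|g\|_{\delta,T}$.

For uniqueness, let $w\in X_{\delta,T}$ solve the problem with $g=0$. Then $\Pi(s)w(s)=0$ for all $s$. So $w(t)=S(t,s)(1-\Pi(s))w(s)$, which tends to $0$ as $s\to\infty$ by \eqref{dich}.

(c) The first claim follows from \eqref{dich}. By \eqref{period}, for $t=k\tau+t'$ we have $\Ran\Pi(t)=\Theta^{-kq}S(t',0)\Ran\Pi$. The unit vectors of the spaces $S(t',0)\Ran\Pi$, for $0\le t'\le\tau$, form a compact subset of $\ell^2$, so their tails are uniformly small. Since $kq=ct+O(1)$, the second claim follows.
\end{proof}

\subsection{Patching the right inverses}

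\begin{lem}\label{lem:patch}
Let $\cJ$ be a finite set. Let $\kappa$ and $\kappa^j$, $j\in\cJ$, be coefficients on $[T,\infty)$ bounded by $L\ge1$. Let $\chi^j\in C^1([T,\infty),\ell^\infty)$ be real, with $\sum_j(\chi^j)^2=1$ and
\begin{equation}\label{slow}
|\dot\chi^j_n|\le\eps,\qquad|\chi^j_{n+1}-\chi^j_n|\le\eps,\qquad|\chi_n^j(\kappa_n-\kappa_n^j)|\le\eps .
\end{equation}
Then every $C^1$ curve $w$ satisfies, at each time,
\begin{equation}\label{comm}
\big\|\cL[\kappa](\chi^jw)-\chi^j\cL[\kappa^j]w\big\|\le4L\eps\|w\|,
\end{equation}
and the same holds with $\kappa$ and $\kappa^j$ exchanged.

Assume moreover that each $\cL[\kappa^j]$ has a right inverse on $X_{\delta,T}$ of norm at most $\Lambda$, and that $8|\cJ|L\Lambda\eps\le1$. Then $\cL[\kappa]$ has a right inverse on $X_{\delta,T}$ of norm at most $2|\cJ|\Lambda$.
\end{lem}

\begin{proof}
The difference in \eqref{comm} equals
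\[
\dot\chi^jw-J\chi^j(D_\kappa-D_{\kappa^j})w-[J,\chi^j]D_{\kappa^j}w .
\]
These three terms are bounded by $\eps\|w\|$, $2\eps\|w\|$ and $L\eps\|w\|$. The assumptions are symmetric in $\kappa$ and $\kappa^j$.

Let $\cR_j$ be the right inverses and set $\mathcal Pg=\sum_j\chi^j\cR_j(\chi^jg)$. By \eqref{comm},
\[
\|\cL[\kappa]\mathcal Pg-g\|_{\delta,T}\le4|\cJ|L\Lambda\eps\,\|g\|_{\delta,T}\le\tfrac12\|g\|_{\delta,T}.
\]
So $\cL[\kappa]\mathcal P$ is invertible, and $\mathcal P(\cL[\kappa]\mathcal P)^{-1}$ is the required right inverse.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solv}]
The set $\cD$ is countable by Lemma~\ref{lem:floquet}(a). Let $\cJ=\{1,\dots,N\}$ and $I_j=\{c_j\}$. If $z\ne0$, we add to $\cJ$ the index $0$, with $Q^0=0$ and $I_0=[-c_s,c_s]$. The $I_j$ are disjoint.

Choose smooth real functions $\phi_j$ on $\R$ such that $\sum_j\phi_j^2=1$, $\phi_j=1$ near $I_j$, and $\phi_j'$ has compact support. Set
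\begin{equation}\label{cutoff}
\chi_n^j(t):=\phi_j(n/t),\qquad\kappa^j:=\kappa_{Q^j}.
\end{equation}
The first two quantities in \eqref{slow} are $O(1/t)$. On the support of $\chi^j(t)$, the ratio $n/t$ stays away from $I_k$ for $k\ne j$. Since also $\|z(t)\|_\infty\to0$, the difference $U-Q^j$ tends to $0$ uniformly on this support. As $f'$ is uniformly continuous on compact sets, \eqref{slow} holds on $[T,\infty)$ with $\eps=\eps(T)$, where $\eps(T)\to0$ as $T\to\infty$.

For $\delta\notin\cD$, Lemma~\ref{lem:floquet}(b) provides right inverses of the $\cL[\kappa^j]$ with norms bounded independently of $T$. Lemma~\ref{lem:patch} then applies for $T$ large.
\end{proof}

\section{Infinite trains}\label{sec:infinite}

\subsection{The general chain}

We add the waves one at a time, each of them far behind the previous ones.

\begin{proof}[Proof of Theorem~\ref{th:infinite}(i)]
Fix $\eps_0>0$. We construct by induction translates $\tilde Q^j=\Theta^{x_j}Q^j$ and solutions $u^N$ on $[0,\infty)$. We start from $u^1=\tilde Q^1=Q^1$, and require
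\[
u^{N+1}=u^N+\tilde Q^{N+1}+w^{N+1},
\]
where, for some $\delta_N>0$,
\begin{equation}\label{induct}
\|w^{N+1}\|_{\delta_N,0}\le\eps_02^{-N},\qquad\sup_{t\ge0}\big|\langle\tilde Q^j(t),\tilde Q^{N+1}(t)\rangle\big|\le\eps_04^{-N}\quad(j\le N).
\end{equation}

Assume that $u^N$ has been built, and fix $s\in(c_{N+1},c_N)$. Since $u^N-\sum_{j\le N}\tilde Q^j$ decays exponentially, there is $\nu>0$ such that
\[
\|u^N(t)\|_{\ell^2(\{n\le st\})}+\|Q^{N+1}(t)\|_{\ell^2(\{n\ge st\})}\le Ce^{-\nu t},\qquad t\ge0 .
\]
By Proposition~\ref{prop:solv}, some $\delta\in(0,\nu)$ is admissible for both $\kappa_{u^N}$ and $\kappa_{Q^{N+1}}$. For a large integer $M$, let $\tilde Q=\Theta^{3M}Q^{N+1}$. The operators $\cL_{u^N}$ and $\cL_{\tilde Q}$ have right inverses on $X_{\delta,0}$ whose norms do not depend on $M$.

Consider
\[
h_M(t):=\|u^N(t)\|_{\ell^2(\{n\le st-M\})}+\|\tilde Q(t)\|_{\ell^2(\{n\ge st-2M\})} .
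\]
It is bounded by $Ce^{-\nu t}$ uniformly in $M$, and it tends to $0$ as $M\to\infty$, locally uniformly in $t$. Therefore
\begin{equation}\label{hM}
\lim_{M\to\infty}\ \sup_{t\ge0}e^{\delta t}h_M(t)=0 .
\end{equation}

Set $U=u^N+\tilde Q$, which is bounded independently of $M$. By Lemma~\ref{lem:inter} and \eqref{hM}, $\|\cE_U\|_{\delta,0}\to0$ as $M\to\infty$. Next, take smooth functions with $\phi_1^2+\phi_2^2=1$, $\phi_1=1$ on $[-1,\infty)$ and $\phi_2=1$ on $(-\infty,-2]$. Set
\[
\chi^j_n(t)=\phi_j\Big(\frac{n-st}{M}\Big),\qquad\kappa=\kappa_U,\qquad\kappa^1=\kappa_{u^N},\qquad\kappa^2=\kappa_{\tilde Q}.
\]
By \eqref{hM}, condition \eqref{slow} holds on $[0,\infty)$ with an $\eps$ that tends to $0$ as $M\to\infty$. So Lemma~\ref{lem:patch} gives a right inverse of $\cL_U$ on $X_{\delta,0}$, bounded independently of large $M$. Lemma~\ref{lem:nonlin} then gives a solution $u^{N+1}=U+w^{N+1}$ with $\|w^{N+1}\|_{\delta,0}\to0$ as $M\to\infty$.

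For $j\le N$ and $t\ge0$, the centres of $\tilde Q^j(t)$ and $\tilde Q(t)$ are at distance at least $3M-x_j$. So their scalar product also tends to $0$, uniformly in $t\ge0$. Thus \eqref{induct} holds for $M$ large, with $x_{N+1}=3M$ and $\delta_N=\delta$.

By \eqref{induct} and $A<\infty$, both $\sum\tilde Q^j$ and $\sum w^j$ converge in $\ell^2$, uniformly in $t\ge0$. Hence $u^N$ converges uniformly to a solution $u$, and
\[
u-\sum_{j\ge1}\tilde Q^j=\sum_{j\ge2}w^j .
\]
The right-hand side tends to $0$ as $t\to\infty$, because each term does. Finally $\|u(t)\|\le(A+\eps_0)^{1/2}+\eps_0$, and $\eps_0$ is arbitrary.
\end{proof}

\subsection{The granular chain}

\begin{proof}[Proof of Theorem~\ref{th:infinite}(ii)]
We choose the speeds by induction, with the prescribed signs, so that $|c_1|=1$ and $0<|c_k|\le|c_{k-1}|/2$. Let $r^k$ be the strain of $Q_{c_k}$. Lemma~\ref{lem:tails} gives, for every $M>0$,
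\[
|Q_{c_k,n}(t)|\le C_M|c_k|^{\frac2{p-1}}e^{-2M|n-c_kt|}.
\]
For $i<k$ and $t\ge0$, put $d=|n-c_it|+|n-c_kt|$. Then $d\ge|c_i|t/2$ and $|n|\le d+t$, so $|n|+t\le5d/|c_i|$. Moreover
\[
\min(|r_n^i|,|r_n^k|)\le|r^i_nr^k_n|^{1/2}\le C_M|c_k|^{\frac1{p-1}}e^{-Md}.
\]
Given $b>0$, we take $M$ large in terms of $b$ and $c_i$, and obtain
\begin{equation}\label{pair}
\int_0^\infty e^{bt}\big\|e^{b|n|}\min(|r^i|,|r^k|)\big\|\,dt\le C(b,c_i)\,|c_k|^{\frac1{p-1}} .
\end{equation}
We now choose $|c_k|$ so small that $\sum_{i<k}C(k,c_i)|c_k|^{1/(p-1)}\le2^{-k}$.

The series $U=\sum_kQ_{c_k}$ converges absolutely in $\ell^2$, uniformly in time, and $H(U(t))$ is bounded. The left-hand side of \eqref{pair} increases with $b$. Hence Lemma~\ref{lem:inter} shows that
\[
\int_0^\infty e^{bt}\|e^{b|n|}\cE_U(t)\|\,dt<\infty\qquad\text{for every }b>0 .
\]
Let $u$ be given by Proposition~\ref{prop:rough}. With $a=0$ we get $\|u(t)-U(t)\|=O(e^{-bt})$ for every $b$. With $t=0$ we get $e^{a|n|}(u-U)(0)\in\ell^2$ for every $a$. The same is true of $e^{a|n|}U(0)$, which ends the proof.
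\end{proof}

\section{Rigidity property}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{th:hertz}, uniqueness]
We argue as in \cite{Fer}. Let $\tilde u\ne u$ be another solution of the granular chain. By conservation of energy, the strains of $u$ and $\tilde u$ are bounded above. Lemma~\ref{lem:gronwall} then gives $K'>0$ such that
\[
\|\tilde u(t)-u(t)\|\ge e^{-K't}\|\tilde u(0)-u(0)\|,\qquad t\ge0 .
\]
So $\tilde u$ cannot approach $z+\sum_jQ^j$ faster than exponentially.
\end{proof}

Theorem~\ref{th:class} follows from a count of the decaying solutions of the linearized equation.

\begin{lem}\label{lem:kernel}
Let $u$ be given by Theorem~\ref{th:main} and let $\delta>0$, $\delta\notin\cD$. For $T$ large, the kernel of $\cL_u$ in $X_{\delta,T}$ has dimension $m(\delta)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:class}]
By Proposition~\ref{prop:solv}, $\cL_u$ has right inverses on $X_{\delta,T}$ with norms bounded independently of $T$. We apply Lemma~\ref{lem:nonlin} with $u$ in place of $U$. The residual vanishes, and $\eta$ does not depend on $T$. The map $\Psi$ sends the set of $w\in B_\eta$ for which $u+w$ is a solution onto $\Psi(B_\eta)\cap\ker\cL_u$. Lemma~\ref{lem:kernel} gives the first statement.

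Suppose that all the waves are spectrally stable. Then $\cD$ is empty and $m(\delta)=0$ for all $\delta>0$. If $\tilde u-U$ decays exponentially, then for $\delta$ small $\|\tilde u-u\|_{\delta,T}\to0$ as $T\to\infty$. Hence $\tilde u=u$.

Suppose that one wave is not spectrally stable. By Lemma~\ref{lem:floquet}(a), it has a multiplier inside the unit disc. So $m(\delta)\ge1$ for small $\delta\notin\cD$, and a continuum of solutions converge exponentially to $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We use the cut-offs \eqref{cutoff} with $\kappa=\kappa_u$, so that \eqref{slow} holds with $\eps(T)\to0$. Let $S_j$ and $\Pi_j$ be the propagator and the projection attached to $Q^j$ by Lemma~\ref{lem:floquet}. The ranks of the $\Pi_j$ add up to $m(\delta)$. All constants below are independent of $T$.

\emph{Upper bound.} Let $w\in X_{\delta,T}$ satisfy $\cL_uw=0$ and $\Pi_j(T)(\chi^jw)(T)=0$ for all $j$. By Lemma~\ref{lem:floquet}(b) and \eqref{comm},
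\[
\|\chi^jw\|_{\delta,T}\le C\|\cL_{Q^j}(\chi^jw)\|_{\delta,T}\le C\eps(T)\|w\|_{\delta,T}.
\]
Since $\|w\|_{\delta,T}\le\sum_j\|\chi^jw\|_{\delta,T}$, we get $w=0$ for $T$ large. The kernel therefore injects into $\prod_j\Ran\Pi_j(T)$.

\emph{Lower bound.} For $\xi_j\in\Ran\Pi_j$, set
\[
k_j=S_j(\cdot,0)\xi_j,\qquad k=\sum_j\chi^jk_j,\qquad\ell=\max_j\|k_j\|_{\delta,T}.
\]
By \eqref{comm}, $\|\cL_uk\|_{\delta,T}\le C\eps(T)\ell$. There is $\eps_1>0$ such that, for $j\geq1$, we have $k=k_j$ on $\{|n-c_jt|\le\eps_1t\}$. So Lemma~\ref{lem:floquet}(c) gives $\|k\|_{\delta,T}\ge\ell/2$ for $T$ large.

Let $\cR$ be the right inverse of $\cL_u$ on $X_{\delta,T}$. Then $k-\cR\cL_uk$ lies in the kernel of $\cL_u$, and its norm is at least $(\frac12-C\eps(T))\ell$. For $T$ large this defines a linear injection of $\prod_j\Ran\Pi_j$ into the kernel.
\end{proof}

\appendix

\section{Proof of Lemmas \ref{lem:tails} and \ref{lem:loc}}\label{app}

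\begin{proof}[Proof of Lemma~\ref{lem:tails}]
The profile satisfies $-cR'=W(\cdot+1)-W$ and $-cW'=f(R)-f(R(\cdot-1))$. Since it vanishes at infinity, integration gives
\begin{equation}\label{profile}
cR(x)=-\int_x^{x+1}W,\qquad cW(x)=-\int_{x-1}^xf(R).
\end{equation}
So $c^2R(x)$ is an average of $f(R)$ over $[x-1,x+1]$. With $M(x)=\sup_{|y|\ge x}|R(y)|$, this yields
\[
c^2M(x+1)\le\sup_{|s|\le M(x)}|f(s)|,\qquad x\ge0 .
\]
We have $M(x)\to0$ and $f'(0)<c^2$. Hence $M(x+1)\le\vartheta M(x)$ for large $x$, with some $\vartheta<1$, which is exponential decay.

For \eqref{hertz}, the function $\tilde M=|c|^{-2/(p-1)}M$ satisfies $\tilde M(x+1)\le\tilde M(x)^p$. Choosing $x_0$ with $\tilde M(x_0)\le e^{-1}$, we get $\tilde M(x_0+k)\le\exp(-p^k)$. In both cases the bound on $W$ follows from \eqref{profile}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
For waves, the claims follow from the definition and from Lemma~\ref{lem:tails}.

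\emph{Radiation.} The solution $z=(r,v)$ satisfies $\cL[\kappa]z=0$ with $\kappa_n=\int_0^1f'(\theta r_n)\,d\theta$, and $\|\kappa(t)-c_s^2\|_\infty\to0$. For $|a|$ small we have $e^{an}z(0)\in\ell^2$. This property persists, since $JD_\kappa$ is bounded on the weighted space.

Let $\theta>0$ and $b=2c_s\sinh(|a|/2)$. By \eqref{free}, $e^{tA_0}$ has norm at most $Ce^{(b+\theta)t}$ on that space for $t\geq0$. We apply Duhamel's formula and Gronwall's lemma from a time after which $\|\kappa-c_s^2\|_\infty$ is small enough. This gives $\|e^{an}z(t)\|\le Ce^{(b+2\theta)t}$. For $|a|$ and then $\theta$ small, $b+2\theta<|a|(c_s+\eps)$. Using both signs of $a$, we obtain (i).

\emph{Finitely supported data in the granular chain.} Let $z(0)$ be supported in $|n|\le k_0$ and write $H=H(z)$. The tail energies $E_k=\sum_{n\ge k}(\frac12v_n^2+V(r_n))$ satisfy $\dot E_k=-f(r_{k-1})v_k$. Therefore
\[
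\dot E_k\le A_pE_{k-1}^\alpha,\qquad\alpha:=\frac12+\frac p{p+1}>1,\qquad A_p:=\sqrt2\,(p+1)^{\frac p{p+1}} .
\]
We set $C_p:=e^2A_p$, so that $\sigma=e^2A_pH^{\alpha-1}$. Let $\bar E_k(t)=\sup_{0\le s\le t}E_k(s)$. Since $E_k\le H$, and $E_k(0)=0$ for $k>k_0$, induction on $k$ gives
\[
\bar E_{k_0+k}(t)\le H\frac{(A_pH^{\alpha-1}t)^k}{k!}\le He^{-k}\qquad\text{for }k\ge\sigma t .
\]
Next, for $k\ge k_0$ the numbers $Y_k=(A_pt)^{1/(\alpha-1)}\bar E_k(t)$ satisfy $Y_{k+1}\le Y_k^\alpha$. Let $k_1=k_0+\lceil(\sigma+\eps/2)t\rceil$. For $t$ large, the previous bound gives $Y_{k_1}\le e^{-1}$, hence $Y_{k_1+i}\le\exp(-\alpha^i)$ for all $i\ge0$.

For $k=\lceil(\sigma+\eps)t\rceil$ we have $k-k_1\ge\eps t/2-k_0-1$. So $\bar E_k(t)=O(\exp(-e^{\gamma t}))$ for some $\gamma>0$. Finally, for $k>k_0$,
\[
\|v(t)\|_{\ell^2(\{n\ge k\})}\le\sqrt{2\bar E_k(t)},\qquad\|r(t)\|_{\ell^2(\{n\ge k\})}\le2t\sqrt{2\bar E_k(t)},
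\]
the second bound coming from $\dot r_n=v_{n+1}-v_n$. After decreasing $\gamma$, this proves (ii) for $n\ge(\sigma+\eps)t$.

On the other side, the energy of the sites $n\le k$ has time derivative $f(r_k)v_{k+1}$. It is controlled in the same way by the energy of the sites $n\le k+1$, and the argument is identical.
\end{proof}

\end{document}
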